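\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\cm}{\mathfrak m}\newcommand{\cn}{\mathfrak n}
\newcommand{\cp}{\mathfrak p}\newcommand{\cq}{\mathfrak q}
\newcommand{\ca}{\mathfrak a}\newcommand{\cb}{\mathfrak b}\newcommand{\cc}{\mathfrak c}
\newcommand{\fU}{\mathfrak U}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\di}{\partial}\newcommand{\sseteq}{\subseteq}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\coker}{coker}
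\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\FEt}{FEt}
\newcommand{\Dsg}{D_{\mathrm{sg}}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\title[Finite determinacy across characteristics]{Finite determinacy of isolated singularities\\ across characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A reduced equidimensional isolated singularity over a perfect field is determined by a finite jet. In mixed characteristic this fails already for the double point $py=z^2$, and in general a jet does not even determine the characteristic of the ring. We prove that the main geometric invariants are nevertheless finitely determined, with no base field or base ring.

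Let $(R,\cm)$ be any complete local ring with an isolated singularity. There is an $N$ such that every complete local ring $R'$ with the same Hilbert function and with $R'/\cm'^N\cong R/\cm^N$ has an isolated singularity. If $R$ is normal of dimension at least two, the local \'etale fundamental groups of $R$ and $R'$ are isomorphic, with no bound on degree or wild ramification. If $R$ is Cohen--Macaulay, the two rings have the same maximal Cohen--Macaulay modules, triangle equivalent singularity categories and, in dimension at least two, isomorphic class groups. The ring $R'$ can always be chosen algebraic. If $R$ is reduced of characteristic $p$, then $R'$ can be chosen of mixed characteristic, whether or not $R$ lifts to characteristic zero.
\end{abstract}

\maketitle

\noindent{\bf Key words:} finite determinacy, mixed characteristic, local fundamental group, singularity category, close local fields.

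\noindent{\bf 2020 Mathematics Subject Classification:} Primary: 14B05. Secondary: 13C14, 13D09, 14B12, 14F35.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Prologue}
A reduced equidimensional isolated singularity $(R,\cm)$ over a perfect field is determined, among such algebras of the same dimension, by a truncation $R/\cm^N$; see \cite{Hi}, \cite{Ar69}, \cite{CS}. Boix, Greuel and Kerner \cite{BGK} developed determinacy criteria over an arbitrary base ring, and named mixed characteristic as a possible field of application. Their criteria produce an isomorphism from a large tangent space, which is built from derivations over the base.

In mixed characteristic an isolated singularity need not have a large tangent space, and the classical conclusion is false. Let $\Lambda$ be the ring of Witt vectors of a perfect field of characteristic $p$. For odd $N\ge3$ consider
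\begin{equation}\label{Eq.example}
R=\Lambda[[y,z]]/(py-z^2),\qquad R'=\Lambda[[y,z]]/(py-z^2-y^N).
\end{equation}
These are ordinary double points, and they agree to order $N$. They are not isomorphic, because $R'/pR'$ is reduced and $R/pR$ is not. Moreover, the equation $p=0$ can itself be perturbed to $p=g$ with $g$ of high order. Thus a jet does not determine the characteristic.

So what does a finite jet of an isolated singularity determine? For discrete valuation rings the answer is the theory of close local fields of Krasner and Deligne \cite{De}. There a truncation determines the Galois group modulo a ramification subgroup, and higher ramification requires longer truncations. We show that for a normal isolated singularity of dimension at least two a single truncation determines the whole local fundamental group. For a Cohen--Macaulay isolated singularity it determines the singularity category.

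\subsection{Goals and methods}
An \emph{isolated singularity} is a complete Noetherian local ring $(R,\cm)$ of dimension $d\ge1$ whose punctured spectrum $U=\Spec R\setminus\{\cm\}$ is regular. Nothing is assumed about the characteristic or the residue field.

\begin{Definition}\label{Def.approx}
Let $N\ge2$. An \emph{$N$-approximation} of $R$ is a complete Noetherian local ring $(R',\cm')$ with the same Hilbert function as $R$, together with a ring isomorphism $R/\cm^N\cong R'/\cm'^N$. Its punctured spectrum is denoted by $U'$.
\end{Definition}

The condition on the Hilbert function excludes rings such as $R/\cm^N$ itself. If $R$ and $R'$ are Cohen--Macaulay of the same dimension, it is automatic for large $N$ (Lemma \ref{Lem.differentials}). Our goals are:
\begin{enumerate}[\ \ A.]
\item to compare the geometry of $R$ with that of all its $N$-approximations, for one fixed $N$;
\item to construct approximations that are algebraic, or of a different characteristic.
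\end{enumerate}

The difficulty in A is uniformity. One given cover or module can be moved to a nearby ring by the methods of Elkik \cite{El}, but the required $N$ depends on the object. We need one $N$ for covers of all degrees and modules of all ranks. We also need it in the direction from $R'$ to $R$, although at the outset $R'$ is not known to be an isolated singularity. Coordinate changes cannot be used, as there may be no homomorphism between the two rings in either direction.

\subsection{Main construction}
We replace the missing isomorphism by a family. Write $R$ as a quotient of a complete regular local ring $(P,\cn)$. Given $h\le h'$, we construct a quotient $T$ of $P[[u_1,\dots,u_s]]$ with three properties.
\begin{itemize}
\item The ring $R$ and all its sufficiently close approximations are fibres $T/(u-g)$, where $g_i\in\cn^2$ and $u-g$ is a regular sequence.
\item The family is constant to order $h'$, that is, $T/\cn^{h'}T=(R/\cm^{h'})[[u]]$.
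\item For \emph{every} finite $R/\cm^h$-module $A$, the $T$-module $A[[u]]$ has a free resolution that is constant to order $h'$.
\end{itemize}
The last property is the source of uniformity. It transports annihilators of $\Ext$ from $R$ to the other fibres. In the Cohen--Macaulay case it also spreads all maximal Cohen--Macaulay modules over $T$. Covers and line bundles are then compared on the regular locus of $\Spec T$.

\subsection{Main results}
Write $\FEt(X)$ for the category of finite \'etale covers of $X$. The singularity category $\Dsg(R)$ is the quotient of $D^b(\mathrm{mod}\,R)$ by the perfect complexes.

\begin{Theorem}\label{Thm.main}
Let $R$ be an isolated singularity of dimension $d$, and let $\ell\ge1$. There is an integer $N$ such that the following holds for every $N$-approximation $R'$ of $R$.
\begin{enumerate}[1.]
\item $R'$ is an isolated singularity.
\item If $R$ is normal and $d\ge2$, then $R'$ is normal and $\FEt(U)\simeq\FEt(U')$. Hence
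\[\pi_1^{\text{\rm\'et}}(U)\cong\pi_1^{\text{\rm\'et}}(U').\]
\item If $R$ is Cohen--Macaulay, then so is $R'$, and there is an equivalence of triangulated categories
\[\Dsg(R)\simeq\Dsg(R').\]
There is also a bijection $M\leftrightarrow M'$ between the isomorphism classes of maximal Cohen--Macaulay modules. It respects direct sums and satisfies $M/\cm^\ell M\cong M'/\cm'^\ell M'$.
\item If $R$ is Cohen--Macaulay and $d\ge2$, then $\Cl(R)\cong\Cl(R')$.
\end{enumerate}
\end{Theorem}

All four parts apply to every complete normal local ring of dimension two. In addition, a resolution of $R$ by the blow-up of an $\cm$-primary ideal induces a resolution of each close enough $R'$, with the same exceptional divisor (Proposition \ref{Prop.blowup}).

\begin{Theorem}\label{Thm.existence}
Let $R$ be an isolated singularity and $N\ge2$.
\begin{enumerate}[1.]
\item Some $N$-approximation of $R$ is the completion of a local ring essentially of finite type over a field or a Cohen ring.
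\item If $R$ is reduced of characteristic $p$, then some $N$-approximation of $R$ has $p$ as a non-zerodivisor.
\end{enumerate}
\end{Theorem}

Thus the local fundamental group of any normal isolated singularity of characteristic $p$ and dimension $d\ge2$ also occurs in mixed characteristic, in the same dimension. The same holds for singularity categories of Cohen--Macaulay isolated singularities.

\subsection{Remarks}
\subsubsection{}
Determinacy up to isomorphism over a base ring is studied in \cite{El}, \cite{MvS} and \cite{BGK}, under conditions on Jacobian ideals or tangent modules. For the $\cm$-adic filtration these conditions fail in \eqref{Eq.example}. Non-isomorphic rational double points of the same type in mixed characteristic appear in \cite{CMPST}, where they are also distinguished by reduction modulo $p$. Svoray treats determinacy and Mather--Yau type statements for hypersurface equations in mixed characteristic in \cite{Sv25}, and the tangent space criterion over arbitrary fields in \cite{Sv26}.

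Theorem \ref{Thm.main} adds nothing when the classical theorems give $R\cong R'$. It is meant for mixed characteristic, for pairs of rings of different characteristics, and for regular non-smooth $U$ over imperfect fields.

\subsubsection{}
Many numerical invariants of arbitrary local rings are stable under small perturbations; see \cite{Ei}, \cite{MQS}, \cite{QT}. Duarte \cite{Du} proved the stability of Betti numbers under the hypothesis of equal Hilbert functions, which we adopt. For categories, a precedent in dimension zero is the equivalence between the stable module categories of $\mathbb Z/p^2$ and $\mathbb F_p[\epsilon]/(\epsilon^2)$, see \cite{Sch}. We know of no earlier result in the generality of parts 2--4.

\subsubsection{}
Several of our tools are classical. Lemma \ref{Lem.differentials} is close to \cite{Ei} and \cite{Du}. Proposition \ref{Prop.param} is an implicit function theorem of Tougeron--Elkik type, with parameters as in P\l oski's theorem \cite{Pl}. The lifting of homomorphisms goes back to Maranda. In dimension at least three, section \ref{Sec.pi} follows Grothendieck's Lefschetz theory \cite{SGA2}. That theory does not extend covers of surfaces, and we use section \ref{Sec.CM} for them. The only recent input is the strong generation theorem of Dey, Lank and Takahashi \cite{DLT}, which rests on Aoki's theorem \cite{Ao}.

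\subsubsection{}
We give no explicit value of $N$. The equivalence in part 3 concerns the triangulated structure only, and we make no claim about dg enhancements.

\subsection{Contents of the paper}
\begin{itemize}
\item Section \ref{Sec.prep} describes approximations as perturbed differentials and collects lemmas on modules.
\item Section \ref{Sec.family} constructs the family $T$.
\item Sections \ref{Sec.reg}, \ref{Sec.CM} and \ref{Sec.pi} prove Theorem \ref{Thm.main}.
\item Section \ref{Sec.appl} proves Theorem \ref{Thm.existence} and gives examples.
\end{itemize}

\section{Preparations}\label{Sec.prep}

\subsection{Notations and assumptions}
Rings are commutative and Noetherian, and modules are finitely generated. We write MCM for maximal Cohen--Macaulay and $\Omega^iM$ for an $i$-th syzygy of $M$. A complex is \emph{acyclic} if it has no homology in positive degrees. By Nakayama's lemma, a complex of free modules over a local ring is acyclic if it is acyclic modulo a regular sequence.

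Fix an isolated singularity $R$. Let $\Lambda$ be its residue field if this has characteristic zero, and a Cohen ring of the residue field otherwise. Write
\[R=P/I,\qquad P=\Lambda[[x_1,\dots,x_m]],\]
and let $\cn$ be the maximal ideal of $P$. For a $P$-module $A$ and a tuple of variables $u$, put $A[[u]]=A\otimes_PP[[u]]$. A bound implied by ``$N\gg0$'' never depends on $R'$.

Lift a finite graded free resolution of $\gr_\cm R$ over the polynomial ring $\gr_\cn P$ to a filtered free resolution $(F,\di)$ of $R$ over $P$, with $F_0=P$. Thus $\Fil^jF_i=\bigoplus_\nu\cn^{j-a_{i\nu}}$, and $(\gr F,\gr\di)$ resolves $\gr_\cm R$. Powers of ideals with exponent $\le0$ mean the unit ideal. Fix $\sigma\ge1$ with $0\le a_{i\nu}\le\sigma$ for all $i,\nu$. Then
\[\cn^jF_i\sseteq\Fil^jF_i\sseteq\cn^{j-\sigma}F_i.\]
A \emph{differential} on $F$ is an endomorphism of degree $-1$ with square zero.

\subsection{Approximations as perturbed differentials}

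\begin{Lemma}\label{Lem.differentials}
Let $n>\sigma$.
\begin{enumerate}[1.]
\item Let $\di'$ be a differential with $\di'\equiv\di\bmod\cn^n$. Then $(F,\di')$ is acyclic, and $H_0(F,\di')$ is an $n$-approximation of $R$ of the same depth.
\item For $N\gg0$, every $N$-approximation of $R$ is of this form.
\item Suppose $R$ is Cohen--Macaulay. For $N\gg0$, every complete Cohen--Macaulay local ring $R'$ of dimension $d$ with $R'/\cm'^N\cong R/\cm^N$ has the same Hilbert function as $R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
{\bf 1.} We have $\gr\di'=\gr\di$. By completeness $(F,\di')$ is acyclic and $\gr H_0(F,\di')=\gr_\cm R$. Since $\di'\equiv\di\bmod\cn$, the Betti numbers over $P$ agree. Hence so do the depths.

{\bf 2.} By formal smoothness of $P$, the map $P\to R/\cm^N\cong R'/\cm'^N$ lifts to a surjection $P\to R'$. Its kernel $I'$ satisfies $I'+\cn^N=I+\cn^N$. We construct $\di'_i\equiv\di_i\bmod\cn^{N-(i-1)\sigma}$ inductively, taking $N$ so large that all these exponents exceed $n$.

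Choose $\di'_1\equiv\di_1\bmod\cn^N$ with image in $I'$. As $\gr\di_1'=\gr\di_1$, the initial ideal of $I'$ contains that of $I$. They are equal because the Hilbert functions agree. Hence $I'\cap\cn^j=\di_1'(\Fil^jF_1)$ for all $j$.

Suppose $\di'_1,\dots,\di'_i$ have been constructed and form a complex. Put $K=I'$ if $i=1$, and $K=\ker\di'_{i-1}$ otherwise. Then $K\cap\Fil^j=\di'_i(\Fil^jF_i)$; for $i\ge2$ this follows from the exactness of $\gr F$. The columns of $\di'_i\di_{i+1}=(\di'_i-\di_i)\di_{i+1}$ lie in $K\cap\Fil^{N-(i-1)\sigma}$. So $\di'_i\di_{i+1}=\di'_i\theta$ with $\theta\equiv0\bmod\cn^{N-i\sigma}$. Put $\di'_{i+1}=\di_{i+1}-\theta$.

{\bf 3.} Choose a $P$-regular sequence $t_1,\dots,t_d\in\cn^n$ that is a system of parameters of $R$. Take $N$ with $\cm^{N-1}\sseteq(t)R$, and write $R'=P/I'$ as above. Nakayama's lemma gives $\cm'^{N-1}\sseteq(t)R'$. Hence $R'/(t)=R/(t)$, and $t$ is regular on both rings. The minimal $P$-resolutions of $R$ and $R'$ therefore both reduce to the minimal resolution of $R/(t)$ over $P/(t)$. So they are congruent modulo $(t)$ in suitable bases. Since $F$ is the sum of a minimal resolution and a split exact complex, part 1 applies.
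\end{proof}

\subsection{Annihilators of $\Ext$}
For a module $M$ over a ring $A$, let $\ca(M)$ be the ideal of those $a\in A$ for which $a\cdot\mathrm{id}_M$ factors through a free module. Equivalently, $a$ kills the class of a sequence $0\to\Omega M\to G\to M\to0$ with $G$ free. Equivalently again, $a$ kills $\Ext^i_A(M,-)$ for all $i\ge1$. The ideal $\ca(M)$ defines the non-free locus of $M$, and
\begin{equation}\label{Eq.tensor}
\ca(M_1)\,\ca(M_2)\sseteq\ca(M_1\otimes M_2).
\end{equation}

\begin{Lemma}\label{Lem.ann}
\begin{enumerate}[1.]
\item There are $a,e\ge1$ such that $\cm^a\Ext^e_R(M,B)=0$ for all $R$-modules $M,B$.
\item If $R$ is Cohen--Macaulay, there is $c\ge1$ such that $\cm^c\sseteq\ca(M)$ for all MCM modules $M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
{\bf 1.} We use the following theorem of \cite{DLT}. Over a quasi-excellent ring of finite Krull dimension there are a module $G$ and integers $i,n$ such that the $i$-th syzygy of every module is obtained from $G$ by finite direct sums, direct summands and at most $n$ extensions.

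In our case $\Omega^dG$ is locally free on $U$, so some $\cm^b$ kills $\Ext^{d+1}_R(G,-)$. Then $\cm^{b(n+1)}$ kills $\Ext^{i+d+1}_R(M,-)$ for all $M$.

{\bf 2.} The canonical module $\omega$ is locally free on $U$, so $\ca(\omega)$ contains a power of $\cm$. Every MCM module $M$ fits into an exact sequence $0\to M\to\omega^{\oplus r}\to M_1\to0$ with $M_1$ MCM. Thus, if $i\ge1$ and an ideal $J$ kills $\Ext^{i+1}(M,-)$ for all MCM modules $M$, then $\ca(\omega)J$ kills $\Ext^i(M,-)$ for all of them. Descend from $e$ to $1$.
\end{proof}

The next lemma lifts an annihilator from a quotient ring without any loss.

\begin{Lemma}\label{Lem.Nakayama}
Let $(A,\cm_A)$ be a local ring, $J$ an ideal, and $t_1,\dots,t_d\in\cm_AJ$ a sequence regular on $A$ and on $M$. If $J$ kills $\Ext^1_{A/(t)}(M/(t)M,-)$, then $J\sseteq\ca(M)$.
\end{Lemma}

\begin{proof}
By induction we may assume $d=1$. Take $0\to K\to G\to M\to0$ with $G$ free; it stays exact modulo $t$. The module $E=\Ext^1_A(M,K)$ is the quotient of $\End(K)$ by the restrictions of maps $G\to K$.

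Let $a\in J$. By assumption, multiplication by $a$ on $K/tK$ extends to a map $G/tG\to K/tK$. Lift it to $\tau\colon G\to K$. Then $\tau|_K=a+t\theta$ with $\theta\in\End(K)$, as $t$ is regular on $K$. For any $\phi\in\End(K)$ we get $a\phi=\phi\tau|_K-t\phi\theta$. Thus $JE\sseteq tE\sseteq\cm_AJE$, and $JE=0$.
\end{proof}

\subsection{Lifting homomorphisms and splitting syzygies}
For a sequence $t_1,\dots,t_d$ put $\cq_j=(t_1^j,\dots,t_d^j)$. Part 1 of the next lemma is Maranda's argument, cf.\ \cite[Chapter 6]{Yo}.

\begin{Lemma}\label{Lem.Maranda}
Let $X,Y$ be modules over a local ring, and let $t_1,\dots,t_d\in\ca(X)$ be a $Y$-regular sequence.
\begin{enumerate}[1.]
\item For $j\ge1$, every homomorphism $X\to Y/\cq_{j+1}Y$ is congruent modulo $\cq_j$ to a homomorphism $X\to Y$.
\item $\Hom(X,\cq_dY)\sseteq\cq_1\Hom(X,Y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
{\bf 1.} Put $Y_i=Y/(t_1^{j+1},\dots,t_i^{j+1})Y$ and let $\phi\colon X\to Y_i$. The obstruction to lifting $\phi$ to $Y_{i-1}$ is a class $o\in\Ext^1(X,Y_{i-1})$. The obstruction to lifting its reduction $X\to Y_{i-1}/t_i^jY_{i-1}$ is $t_io=0$. Apply this for $i=d,\dots,1$.

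{\bf 2.} We use induction on $d$; the case $d=1$ is clear. Let $f\colon X\to\cq_dY$, and put $\bar Y=Y/(t_1^d,\dots,t_{d-1}^d)Y$. The induced map $X\to\bar Y$ equals $t_d^d\phi$ for some $\phi\colon X\to\bar Y$, since $t_d$ is regular on $\bar Y$. By part 1, $\phi$ is congruent modulo $(t_1^{d-1},\dots,t_{d-1}^{d-1})$ to some $\psi\colon X\to Y$. The induction hypothesis applies to $f-t_d^d\psi$.
\end{proof}

The following splitting is also known, cf.\ \cite[Remark 2.12]{IT}.

\begin{Lemma}\label{Lem.summand}
Let $t_1,\dots,t_d$ be a system of parameters of a Cohen--Macaulay local ring, with $t_i\in\ca(L)$ for all MCM modules $L$. Then every MCM module $M$ is a direct summand of some $d$-th syzygy of $M/\cq_1M$.
\end{Lemma}

\begin{proof}
Let $G$ be a free resolution of $M/(t_1,\dots,t_i)M$. Its $i$-th syzygy $L=\coker(G_{i+1}\to G_i)$ is MCM. The cone of $t_{i+1}\colon G\to G$ resolves $M/(t_1,\dots,t_{i+1})M$. Its $(i+1)$-st syzygy is the pushout of $0\to\Omega L\to G_i\to L\to0$ along $t_{i+1}\colon\Omega L\to\Omega L$. This extension splits, so it has $L$ as a summand. Conclude by induction on $i$.
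\end{proof}

\section{The connecting family}\label{Sec.family}

\subsection{A parametrization of all nearby differentials}
Let $E^i$ be the $P$-module of endomorphisms of $F$ of degree $-i$. Define
\[\delta\colon E^1\to E^2,\quad\delta\kappa=\di\kappa+\kappa\di,\qquad Z=\ker\delta.\]
Let $B\sseteq E^2$ consist of the elements that lie in $\im\delta$ after localization at every prime $\cp\ne\cn$. Then $B/\im\delta$ has finite length. By the Artin--Rees lemma there is $r\ge1$ such that, for all $j\ge0$,
\begin{equation}\label{Eq.AR}
B\cap\cn^{j+r}E^2\sseteq\delta(\cn^jE^1),\qquad Z\cap\cn^{j+r}E^1\sseteq\cn^jZ.
\end{equation}

\begin{Proposition}\label{Prop.param}
Let $b>r$, and let $\kappa_1,\dots,\kappa_q$ generate $\cn^{b+r}Z$.
\begin{enumerate}[1.]
\item There is a differential on $F[[v_1,\dots,v_q]]$ of the form
\[\di(v)=\di+\sum_{\alpha\ne0}\di_\alpha v^\alpha,\qquad\di_\alpha\in\cn^{b|\alpha|+r}E^1,\]
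whose linear term is $\sum\kappa_iv_i$.
\item Let $l\ge1$. Every differential $\di'\equiv\di\bmod\cn^{l+b+2r}$ on $F$ equals $\di(g)$ for some $g_1,\dots,g_q\in\cn^l$.
\end{enumerate}
\end{Proposition}

\begin{proof}
{\bf 1.} Let $k\ge2$. Suppose the $\di_\alpha$ with $|\alpha|<k$ have been found and give a differential modulo $(v)^k$. For $|\alpha|=k$ we have to solve
\begin{equation}\label{Eq.obstruction}
\delta\di_\alpha=o_\alpha,\qquad o_\alpha:=-\sum_{\beta+\gamma=\alpha,\ \beta,\gamma\ne0}\di_\beta\di_\gamma\ \in\cn^{bk+2r}E^2.
\end{equation}
By \eqref{Eq.AR} it suffices to show $o_\alpha\in B$. So fix $\cp\ne\cn$ and put $A=P_\cp[v]/(v)^k$. Let $G$ be the complex $F\otimes_PA$ with the differential found so far. We must show that $G$ lifts to a complex of free modules over $P_\cp[v]/(v)^{k+1}$.

The complex $G$ is an iterated extension of copies of $F_\cp$, so it is acyclic. If $I\not\sseteq\cp$, then $G$ is split exact and it lifts. Otherwise $R_\cp$ is regular, so $I_\cp$ is generated by a regular sequence. Lift this sequence to elements of $\im(G_1\to G_0)$, and let $K$ be their Koszul complex over $A$. The identity of $A$ extends to a chain map $K\to G$. Modulo $(v)$ it compares the minimal resolution of $R_\cp$ with another resolution. So it is a quasi-isomorphism that is split injective in each degree, modulo $(v)$ and therefore over $A$. Thus $G$ is the direct sum of $K$ and a split exact complex. Both summands lift.

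{\bf 2.} Suppose $\epsilon=\di'-\di(g)\in\cn^jE^1$, with $j\ge l+b+2r$ and $g_i\in\cn^l$. We start with $g=0$. From $\di'^2=\di(g)^2=0$ we get
\[\delta\epsilon=-(\di(g)-\di)\epsilon-\epsilon(\di(g)-\di)-\epsilon^2\ \in\cn^{j+b+r}E^2.\]
By \eqref{Eq.AR}, $\delta\epsilon=\delta\epsilon_1$ with $\epsilon_1\in\cn^{j+b}E^1$, and $\epsilon-\epsilon_1\in\cn^{j-r}Z$. So $\epsilon-\epsilon_1=\sum w_i\kappa_i$ with $w_i\in\cn^{j-b-2r}$. Then
\[\di'-\di(g+w)=\epsilon_1-\sum_{|\alpha|\ge2}\di_\alpha\big((g+w)^\alpha-g^\alpha\big)\ \in\cn^{j+b-r}E^1\sseteq\cn^{j+1}E^1.\]
Replace $g$ by $g+w$ and iterate. The corrections lie in $\cn^l$ and tend to zero.
\end{proof}

\subsection{The family $T$}

\begin{Theorem}\label{Thm.family}
Let $1\le h\le h'$. There is a quotient $T$ of some $P[[u_1,\dots,u_s]]$ with the following properties. For $g_1,\dots,g_s\in\cn^2$ we call $R_g=T/(u-g)$ a \emph{fibre} of $T$.
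\begin{enumerate}[1.]
\item Each sequence $u-g$ is $T$-regular. Each fibre has the same dimension and depth as $R$, and $R_0=R$. For $N\gg0$, every $N$-approximation of $R$ is a fibre.
\item $T/\cn^{h'}T=(R/\cm^{h'})[[u]]$ as quotients of $P[[u]]$.
\item For every $R/\cm^h$-module $A$, the $T$-module $A[[u]]$ has a free resolution $\cG$ such that $\cG/\cn^{h'}\cG\cong\bar G[[u]]$ for a complex $\bar G$ over $R/\cm^{h'}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Apply Proposition \ref{Prop.param} with $b>\max(r,h,\sigma)$, and put $T_0=H_0(F[[v]],\di(v))$. Then $T_0/\cn^hT_0=(R/\cm^h)[[v]]$. Let $\{y_j\}$ generate $\cn^{h'}$. Substitute
\begin{equation}\label{Eq.subst}
v_i=\sum\nolimits_jy_ju_{ij}
\end{equation}
and put $T=T_0\otimes_{P[[v]]}P[[u]]$. Part 2 is clear.

The complex $F[[u]]$ is acyclic modulo $(u)$, so it resolves $T$. The Koszul homology of $u-g$ on $T$ is therefore the homology of $(F,\di(v(g)))$. By Lemma \ref{Lem.differentials}.1, the sequence $u-g$ is regular and $R_g$ has the dimension and depth of $R$. In the same way $v$ is $T_0$-regular. The last assertion of part 1 follows from Lemma \ref{Lem.differentials}.2 and from Proposition \ref{Prop.param}.2 with $l=h'+2$.

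For part 3, take a free resolution $\cG_0$ of $A[[v]]$ over $T_0$, and put $\cG=\cG_0\otimes_{T_0}T$. Then $H_0(\cG)=A[[u]]$. The sequence $v$ is regular on $T_0$ and on $A[[v]]$, so $\cG/(u)\cG=\cG_0/(v)\cG_0$ is acyclic. Hence $\cG$ is acyclic. By \eqref{Eq.subst}, the map $T_0\to T/\cn^{h'}T$ kills $v$, so it factors through the subring $R/\cm^{h'}$. Take $\bar G=\cG_0\otimes_{T_0}R/\cm^{h'}$.
\end{proof}

\begin{Corollary}\label{Cor.Ext}
For every fibre $R'$, all $R/\cm^h$-modules $A,B$ and all $i$, there is an isomorphism of $P$-modules $\Ext^i_{R'}(A,B)\cong\Ext^i_R(A,B)$.
\end{Corollary}

\begin{proof}
The sequence $u-g$ is regular on $T$ and on $A[[u]]$. So $\cG\otimes_TR_g$ resolves $A$ over $R_g$. Modulo $\cn^{h'}$ it equals $\bar G$, for every $g$. Thus both sides are $H^i\Hom(\bar G,B)$.
\end{proof}

\section{Determinacy of regularity and of blow-ups}\label{Sec.reg}

\subsection{The punctured spectrum}
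The next statement gives part 1 of Theorem \ref{Thm.main}. Let $a,e$ be as in Lemma \ref{Lem.ann}.

\begin{Proposition}\label{Prop.isolated}
If $h>a$, then every fibre $R'$ of $T$ is an isolated singularity.
\end{Proposition}

\begin{proof}
Suppose not. Localizations of regular local rings are regular, so there is a prime $\cp$ with $\dim R'/\cp=1$ and $R'_\cp$ not regular. The normalization $V$ of $R'/\cp$ is a discrete valuation ring, finite over $R'$. Choose $y\in\cm'$ with $yV=\cm'V$, and consider
\[0\to V\xrightarrow{\ y^{a+1}\ }V\to A\to0.\]
The module $A$ is killed by $\cm'^h$.

Regard $\Ext^e_{R'}(V,V)$ as a finite $V$-module through the second argument. Its localization at $\cp$ is $\Ext^e_{R'_\cp}(k(\cp),k(\cp))\ne0$, so it has positive rank. The long exact sequences give an injection and a surjection
\[\Ext^e_{R'}(V,V)/y^{a+1}\hookrightarrow\Ext^e_{R'}(V,A)\twoheadleftarrow\Ext^e_{R'}(A,A).\]
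Hence $y^a$ does not kill $\Ext^e_{R'}(A,A)$. This contradicts Corollary \ref{Cor.Ext} and Lemma \ref{Lem.ann}.1.
\end{proof}

\subsection{Resolutions}
Let $\cc\subset R$ be an $\cm$-primary ideal. For an $N$-approximation with $\cm^N\sseteq\cc$, let $\cc'\subset R'$ be the corresponding ideal. Let $Y,Y'$ be the blow-ups of $\cc,\cc'$, and let $D,D'$ be their exceptional divisors. The Artin--Rees argument in the next proof is that of \cite{Ei} and \cite[\S3]{CdJ}.

\begin{Proposition}\label{Prop.blowup}
Fix $\cc$ and $l\ge2$. For $N\gg0$ the schemes $lD$ and $lD'$ are isomorphic, and $Y$ is regular if and only if $Y'$ is regular.
\end{Proposition}

\begin{proof}
Let $\cb\subset P$ be the preimage of $\cc$. Choose $k$ with
\begin{equation}\label{Eq.AR2}
\im\di_i\cap\cb^{j+k}F_{i-1}\sseteq\di_i(\cb^jF_i)\qquad\text{for }i=1,2\text{ and all }j.
\end{equation}
For $N\gg0$ we have $R'=P/I'=H_0(F,\di')$ with $\di'\equiv\di\bmod\cb^{k+l}$.

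We claim that \eqref{Eq.AR2} also holds for $\di'_1$. Let $\di'_1y\in\cb^{j+k}$, where $y\in\cb^iF_1$ and $0\le i<j$. Then $\di_1y\in\cb^{i+1+k}$. So $y=y_1+\di_2w$ with $y_1\in\cb^{i+1}F_1$ and $w\in\cb^{i-k}F_2$. The element $y-\di'_2w$ lies in $\cb^{i+1}F_1$ and has the same image under $\di_1'$ as $y$. Repeating this proves the claim.

It follows that $(I\cap\cb^j)+\cb^{j+l}=(I'\cap\cb^j)+\cb^{j+l}$ for all $j$. Thus the graded rings $\bigoplus_j\cc^j/\cc^{j+l}$ and $\bigoplus_j\cc'^j/\cc'^{j+l}$ coincide, and $lD\cong lD'$. At a point of $D$, the local ring of $lD$ has the same embedding dimension as that of $Y$, and dimension one less. So it detects the regularity of $Y$ there. Outside $D$ and $D'$ both blow-ups are regular, by Proposition \ref{Prop.isolated}.
\end{proof}

\section{Cohen--Macaulay modules and the singularity category}\label{Sec.CM}

In this section $R$ is Cohen--Macaulay. We make the following choices, in this order.
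\begin{itemize}
\item Take $c$ as in Lemma \ref{Lem.ann}.2.
\item Take $t_1,\dots,t_d\in\cn^{2c+1}$ forming a system of parameters of $R$. Put $\cq_j=(t_1^j,\dots,t_d^j)\subset P$.
\item Take $n\ge\max(d+2,\ell)$, with $\ell$ as in Theorem \ref{Thm.main}.
\item Take $h>a$ with $\cm^h\sseteq\cq_1R$, and $h'\ge h$ with $\cm^{h'-1}\sseteq\cq_{n+1}R$.
\end{itemize}
Let $T$ be given by Theorem \ref{Thm.family}. By Nakayama's lemma $\cn^{h'-1}T\sseteq\cq_{n+1}T$. Hence, for every fibre $R'$,
\[T/\cq_jT=(R/\cq_jR)[[u]],\qquad R'/\cq_jR'=R/\cq_jR\qquad(j\le n+1).\]
The ring $T$ is Cohen--Macaulay, with system of parameters $(t,u-g)$. All its fibres are Cohen--Macaulay.

We call a $T$-module $\cX$ \emph{constant modulo} $\cq_j$ if $\cX/\cq_j\cX\cong X_0[[u]]$ for some $R/\cq_jR$-module $X_0$. For any fibre $R'$ and $X=\cX\otimes_TR'$, such an isomorphism identifies $X_0$ with $X/\cq_jX$.

\subsection{Spreading modules over the family}

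\begin{Proposition}\label{Prop.spread}
Let $R'$ be any fibre of $T$.
\begin{enumerate}[1.]
\item $\cn^cR'\sseteq\ca(M)$ for every MCM $R'$-module $M$.
\item $\cn^cT\sseteq\ca(\cX)$ for every MCM $T$-module $\cX$ that is constant modulo $\cq_1$.
\item Every MCM $R'$-module $M$ is isomorphic to $\cM\otimes_TR'$ for some MCM $T$-module $\cM$ that is constant modulo $\cq_n$.
\item For such $\cM$, the map $\Hom_T(\cM\otimes\cM,\cM)\to\Hom_{R'}(M\otimes M,M)$ is surjective.
\end{enumerate}
\end{Proposition}

\begin{proof}
{\bf 1.} Put $A=M/\cq_1M$, and let $B$ be an $R/\cq_1R$-module. By Corollary \ref{Cor.Ext},
\[\Ext^{d+1}_{R'}(A,B)\cong\Ext^{d+1}_R(A,B)=\Ext^1_R(\Omega^dA,B).\]
This module is killed by $\cn^c$, since $\Omega^dA$ is MCM over $R$.

Let $G$ be a free resolution of $M$ over $R'$. Its tensor product with the Koszul complex $K(t)$ resolves $A$. As $t$ kills $B$, the complex $\Hom(G\otimes K(t),B)$ is a direct sum of shifts of $\Hom(G,B)$ by $0,\dots,d$. So $\Ext^{d+1}_{R'}(A,B)$ has the direct summand
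\[\Ext^1_{R'}(M,B)=\Ext^1_{R'/\cq_1R'}(A,B).\]
Now apply Lemma \ref{Lem.Nakayama} with $J=\cn^cR'$.

We record a consequence. For MCM modules over a fibre,
\begin{equation}\label{Eq.unique}
M_1/\cq_2M_1\cong M_2/\cq_2M_2\quad\Longrightarrow\quad M_1\cong M_2.
\end{equation}
Indeed, Lemma \ref{Lem.Maranda}.1 and Nakayama's lemma give surjections in both directions.

{\bf 2.} The $R$-module $X=\cX/(u)\cX$ is MCM, and $\cX/\cq_1\cX\cong(X/\cq_1X)[[u]]$. So multiplication by an element of $\cn^c$ on $\cX/\cq_1\cX$ factors through a free $T/\cq_1T$-module. Apply Lemma \ref{Lem.Nakayama} over $T$.

{\bf 3.} Put $A=M/\cq_1M$ and take $\cG$ as in Theorem \ref{Thm.family}.3. Let $\cX=\coker(\cG_{d+1}\to\cG_d)$. This module is constant modulo $\cq_{n+1}$. It is MCM because $A[[u]]$ has depth $\dim T-d$. The module $X=\cX\otimes_TR'$ is a $d$-th syzygy of $A$ over $R'$. By Lemma \ref{Lem.summand} and Schanuel's lemma, $M$ is a direct summand of $X$ after we add a free summand to $\cX$.

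The projector of $X$ onto $M$ defines an idempotent endomorphism $\bar\pi$ of
\[\cX/\cq_{n+1}\cX\cong(X/\cq_{n+1}X)[[u]].\]
By part 2 and Lemma \ref{Lem.Maranda}.1, there is $\pi\in\End_T(\cX)$ with $\pi\equiv\bar\pi\bmod\cq_n$. The ideal $\Hom(\cX,\cq_n\cX)$ lies in the radical of $\End_T(\cX)$, which is a finite algebra over a complete local ring. So idempotents lift modulo this ideal, and we may take $\pi$ idempotent. Its image $\cM$ is MCM, and $\cM/\cq_n\cM\cong(M/\cq_nM)[[u]]$. Finally, $\cM\otimes_TR'\cong M$ by \eqref{Eq.unique}.

{\bf 4.} By parts 1 and 2 and \eqref{Eq.tensor}, the $t_i$ lie in $\ca(\cM\otimes\cM)$ and in $\ca(M\otimes M)$. A homomorphism $f\colon M\otimes M\to M$ defines a constant homomorphism $\cM\otimes\cM\to\cM/\cq_n\cM$. By Lemma \ref{Lem.Maranda}.1 the latter is congruent modulo $\cq_{n-1}$ to some $\tilde f\colon\cM\otimes\cM\to\cM$. Since $n-1\ge d$, Lemma \ref{Lem.Maranda}.2 gives
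\[f-\tilde f\otimes_TR'\in\cq_1\Hom_{R'}(M\otimes M,M).\]
Nakayama's lemma finishes the proof.
\end{proof}

\begin{Corollary}\label{Cor.bijection}
For every fibre $R'$, the relation $M/\cq_nM\cong M'/\cq_nM'$ is a bijection between the isomorphism classes of MCM modules $M$ over $R$ and $M'$ over $R'$.
\end{Corollary}

\begin{proof}
Spread a module from one of the two fibres over $T$, and restrict it to the other. Uniqueness is \eqref{Eq.unique}.
\end{proof}

This bijection respects direct sums, and $\cq_n\sseteq\cn^\ell$. So part 3 of Theorem \ref{Thm.main} follows from the next theorem.

\subsection{The triangle equivalence}

\begin{Theorem}\label{Thm.sg}
For every fibre $R'$ there is a triangle equivalence $\Dsg(R)\simeq\Dsg(R')$.
\end{Theorem}

\begin{proof}
We use two standard facts about singularity categories, see \cite{KV}. Truncating a free resolution in a high degree $i$ identifies any object with $L[i]$ for a module $L$. Over a Cohen--Macaulay local ring $L$ is MCM for $i\gg0$. Secondly, every morphism between modules $L_1,L_2$ in $\Dsg$ is induced by a homomorphism $\Omega^iL_1\to\Omega^iL_2$ for some $i$.

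\smallskip
{\bf Step 1.} For $j=1,2,3$, let $\cD_j$ be the quotient of $D^-(\mathrm{mod}\,R/\cq_jR)$ by the perfect complexes. It contains $\Dsg(R/\cq_jR)$ as a full subcategory. Derived base change gives exact functors
\[\rho_j\colon\Dsg(R)\to\cD_j,\qquad\rho'_j\colon\Dsg(R')\to\cD_j,\qquad\cD_3\to\cD_2\to\cD_1,\]
compatible with each other. We call the last two functors reduction. On an MCM module, $\rho_jM=M/\cq_jM$, and this commutes with taking syzygies. We claim that the following statements hold, and also hold with $R$ and $R'$ interchanged.
\begin{enumerate}[i.]
\item The functor $\rho_1$ is faithful, and hence so is $\rho_2$.
\item For $j=1,2$, the reduction of any morphism $\rho_{j+1}X\to\rho_{j+1}Y$ equals $\rho_jf$ for a unique $f\colon X\to Y$. If the given morphism is invertible, so is $f$.
\item For every $X\in\Dsg(R)$ there is $X'\in\Dsg(R')$ with $\rho_3X\cong\rho_3'X'$.
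\end{enumerate}

By Proposition \ref{Prop.spread}.1, each $t_i$ acts by zero on every object of $\Dsg(R)$. So the natural map $Y\to Y\otimes K(t)\cong Y\otimes_R^LR/\cq_1R$ is a composite of split monomorphisms. Suppose $\rho_1f=0$. Perfect complexes over $R/\cq_1R$ are perfect over $R$, so $f\otimes_R^LR/\cq_1R=0$ in $\Dsg(R)$. Hence $f=0$. This is i.

For the existence in ii we may assume that $X,Y$ are MCM modules. After passing to syzygies, the given morphism is a homomorphism $X/\cq_{j+1}X\to Y/\cq_{j+1}Y$, and Lemma \ref{Lem.Maranda}.1 applies. Uniqueness follows from i. For invertibility, lift the inverse as well and use i.

Statement iii follows from Corollary \ref{Cor.bijection}, as $n\ge3$.

\smallskip
{\bf Step 2.} For each $X\in\Dsg(R)$ choose an object $\Phi X\in\Dsg(R')$ and an isomorphism $\iota_X\colon\rho_3X\to\rho_3'\Phi X$. We denote the reductions of $\iota_X$ by the same letter. By ii, for $f\colon X\to Y$ there is a unique $\Phi f$ with
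\begin{equation}\label{Eq.Phi}
\rho_2'(\Phi f)=\iota_Y\circ\rho_2(f)\circ\iota_X^{-1}.
\end{equation}
This defines an additive functor $\Phi$. It is faithful by i, and full by ii for $R$. It is essentially surjective by iii for $R'$, combined with ii.

By ii, the isomorphism $\iota_X[1]\circ\iota_{X[1]}^{-1}$ in $\cD_2$ comes from a unique isomorphism
\[\eta_X\colon\Phi(X[1])\to(\Phi X)[1].\]
By \eqref{Eq.Phi} and i, it is natural in $X$.

\smallskip
{\bf Step 3.} Let $X\xrightarrow{f}Y\xrightarrow{\alpha}C\xrightarrow{\beta}X[1]$ be a distinguished triangle. Complete $\Phi f$ to a distinguished triangle
\[\Phi X\xrightarrow{\Phi f}\Phi Y\xrightarrow{\alpha'}C'\xrightarrow{\beta'}(\Phi X)[1].\]
By \eqref{Eq.Phi}, the pair $(\iota_X,\iota_Y)$ extends to an isomorphism between the images of the two triangles in $\cD_2$. Let $\zeta\colon\rho_2C\to\rho_2'C'$ be its third component. By ii there is an isomorphism $w\colon\Phi C\to C'$ such that $\rho_1'w$ is the reduction of $\zeta\iota_C^{-1}$. In $\cD_1$ we have
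\begin{align*}
\rho_1'(w\circ\Phi\alpha)&=\zeta\circ\rho_1(\alpha)\circ\iota_Y^{-1}=\rho_1'(\alpha'),\\
\rho_1'(\beta'\circ w)&=\iota_X[1]\circ\rho_1(\beta)\circ\iota_C^{-1}=\rho_1'(\eta_X\circ\Phi\beta).
\end{align*}
By i we get $w\circ\Phi\alpha=\alpha'$ and $\beta'\circ w=\eta_X\circ\Phi\beta$. Thus $(\Phi,\eta)$ sends distinguished triangles to distinguished triangles.
\end{proof}

\section{The local fundamental group and the class group}\label{Sec.pi}

In this section $R$ is normal and $d\ge2$. If $R$ is Cohen--Macaulay, as it is for $d=2$, we take $T$ as in section \ref{Sec.CM}. Otherwise we take any $T$ from Theorem \ref{Thm.family} with $h>a$.

Every fibre is an isolated singularity of depth at least two, hence normal. Since $u$ is regular and $T/(u)$ is normal, $T$ is a normal domain \cite[5.12.7]{EGA}. Let $W\sseteq\Spec T$ be the regular locus. It is open, and its complement has codimension at least two. It contains the punctured spectrum of every fibre, since $u-g$ is a regular sequence.

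\begin{Theorem}\label{Thm.Lefschetz}
Let $R'$ be any fibre of $T$, with punctured spectrum $U'$.
\begin{enumerate}[1.]
\item The restriction $\FEt(W)\to\FEt(U')$ is an equivalence.
\item If $R$ is Cohen--Macaulay and $d\ge3$, the restriction $\Pic(W)\to\Pic(U')$ is bijective.
\end{enumerate}
\end{Theorem}

Applied to $R$ and to $R'$, this gives part 2 of Theorem \ref{Thm.main}, and part 4 for $d\ge3$. Class groups of surfaces are treated in \S\ref{Sec.Cl}.

We fix the fibre $R'=R_g$ and rename $u-g$ as $u$. Let $\fU$ be the formal completion of $W$ along $U'$. We write $\widehat{\cE}$ for the completion of a coherent sheaf or of a $T$-module.

\subsection{Sections and vector bundles on $\fU$}

\begin{Lemma}\label{Lem.sections}
For a reflexive $T$-module $C$ one has $H^0(\fU,\widehat C)=C$. Hence $H^0(W,\cE)=H^0(\fU,\widehat\cE)$ for every vector bundle $\cE$ on $W$.
\end{Lemma}

\begin{proof}
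The ring $T/(u)^k$ is an iterated extension of copies of $R'$, so it has depth at least two. Therefore $H^0(\fU,\cO)=\varprojlim T/(u)^k=T$. A reflexive module is the kernel of a map of free modules, and $C\mapsto H^0(\fU,\widehat C)$ is left exact. Finally, a vector bundle $\cE$ on $W$ is the restriction of the reflexive module $H^0(W,\cE)$.
\end{proof}

\begin{Lemma}\label{Lem.algebraization}
If $d\ge3$, every vector bundle $\cF$ on $\fU$ is isomorphic to $\widehat C$ for a reflexive $T$-module $C$.
\end{Lemma}

\begin{proof}
We recall Grothendieck's argument. Put $\cF_k=\cF/(u)^k\cF$. By local duality $H=H^1(U',\cF_1)$ has finite length, because $R'$ is a domain of dimension at least three and $U'$ is regular. The obstruction to lifting a section from $\cF_k$ to $\cF_{k+1}$ is a map
\[o_k\colon H^0(\cF_k)\to H[u]_k\]
to the forms of degree $k$. Multiplication by $u_i$ maps $\cF_k$ to $\cF_{k+1}$, and $o_{k+1}(u_i\xi)=u_io_k(\xi)$. So the images of the $o_k$ form a graded submodule of the Noetherian $R'[u]$-module $H[u]$. It is generated in degrees less than some $k_0$.

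Let $\xi\in H^0(\cF_k)$ with $k\ge k_0$. Then $o_k(\xi)=o_k(\sum f_j\xi_j)$, where $\xi_j\in H^0(\cF_{k_j})$, $k_j<k_0$ and $f_j\in(u)^{k-k_j}$. The section $\xi-\sum f_j\xi_j$ lifts to $\cF_{k+1}$, and it agrees with $\xi$ in $\cF_{k-k_0+1}$. Iterating, we see that every section of $\cF_{k_0}$ agrees in $\cF_1$ with a section of $\cF$.

The sheaf $\cF_{k_0}$ lives on a quasi-affine scheme, so it is globally generated. Hence $\cF$ is a quotient of a free sheaf of finite rank. The kernel is a vector bundle, so the same applies to it. Thus $\cF$ is the cokernel of a matrix over $H^0(\fU,\cO)=T$. The cokernel of this matrix over $T$ is free at the points of $U'$. Its reflexive hull is the required $C$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm.Lefschetz}, part 1}

{\bf Step 1.} Let $\cS_1,\cS_2$ be finite \'etale algebras on $W$. Apply Lemma \ref{Lem.sections} to the bundles $\mathcal{H}om(\cS_1^{\otimes i},\cS_2)$ for $i=0,1,2$. It shows that algebra homomorphisms $\cS_1\to\cS_2$ over $W$ are the same as over $\fU$. Also $\FEt(\fU)\simeq\FEt(U')$, as \'etale covers lift uniquely along nilpotent thickenings. So restriction is fully faithful.

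\smallskip
{\bf Step 2.} Let $\cS$ be a finite \'etale algebra on $U'$. We claim that it suffices to find a finite reflexive $T$-algebra $C$ that is \'etale over the points of $U'$ and restricts to $\cS$.

Indeed, the closed subset of $\Spec T$ over which $C$ is not \'etale meets $V(u)$ at most in the closed point. So its dimension is at most $s=\dim T-d$, and its codimension is at least two. Thus $C$ is reflexive and \'etale in codimension one. It is therefore the integral closure of $T$ in a finite \'etale algebra over the fraction field. By Zariski--Nagata purity \cite[X, 3.1]{SGA1}, such a normalization is \'etale over the regular locus $W$.

\smallskip
{\bf Step 3.} Suppose $d\ge3$. Lift $\cS$ to a finite \'etale algebra $\cF$ on $\fU$. By Lemmas \ref{Lem.algebraization} and \ref{Lem.sections}, the algebra $C=H^0(\fU,\cF)$ is finite and reflexive, and $\widehat C=\cF$. It has the required properties.

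\smallskip
{\bf Step 4.} Suppose $d=2$. The $R'$-algebra $S=H^0(U',\cS)$ is a finite reflexive module, hence MCM. By Proposition \ref{Prop.spread} there is an MCM $T$-module $C$ with $C/(u)C=S$ such that
\begin{equation}\label{Eq.surj}
\Hom_T(C\otimes C,C)\to\Hom_{R'}(S\otimes S,S)\quad\text{is surjective.}
\end{equation}
The module $C$ is reflexive, being MCM over a normal domain. Lift the multiplication of $S$ to a bilinear map $\mu$ on $C$. We make $\mu$ associative, order by order in $u$.

The Hochschild complex of $S$ over $R'$ has the terms
\[\Hom_{R'}(S^{\otimes i},S)=\Hom_{U'}(\cS^{\otimes i},\cS).\]
It is exact in positive degrees. Indeed, let $\sum e'\otimes e''$ be a local expression of the separability idempotent in $H^0(U',\cS\otimes\cS)$. Then $f\mapsto\sum e'f(e'',-,\dots,-)$ is a globally defined contracting homotopy in positive degrees.

Suppose the associator of $\mu$ takes values in $(u)^kC$, where $k\ge1$. Since $u$ is regular on $C$, we have $(u)^kC/(u)^{k+1}C=\bigoplus_{|\alpha|=k}Su^\alpha$. Each coefficient of the associator is a Hochschild $3$-cocycle of $S$. So it is the coboundary of some $\beta_\alpha\in\Hom_{R'}(S\otimes S,S)$. Lift $\beta_\alpha$ to $\tilde\beta_\alpha$ by \eqref{Eq.surj}. With the appropriate sign, $\mu\pm\sum u^\alpha\tilde\beta_\alpha$ is associative modulo $(u)^{k+1}$. These corrections converge in the finite $T$-module $\Hom_T(C\otimes C,C)$. In the limit $C$ is an associative algebra with $C/(u)C=S$.

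Lift $1\in S$ to an idempotent of $C$. Left and right multiplication by it are projectors, and they are surjective by Nakayama's lemma. So this idempotent is a unit element.

Let $\cp\in U'$. The ring $T_\cp$ is regular, so $C_\cp$ is free, and its closed fibre is \'etale. Over the strict henselization of $T_\cp$, the primitive idempotents of the closed fibre lift to orthogonal idempotents. These form a basis. Hence $C_\cp$ is commutative and \'etale. As $C$ is torsion-free, it is commutative. So Step 2 applies.\qed

\subsection{Class groups}\label{Sec.Cl}
Note that $\Cl(R')=\Pic(U')$, since $U'$ is regular and $d\ge2$.

\begin{proof}[Proof of Theorem \ref{Thm.Lefschetz}, part 2]
Let $\cL$ be a line bundle on $W$ that is trivial on $U'$. We have $H^1(U',\cO)=H^2_{\cm'}(R')=0$, so a trivialization lifts to $\fU$. By Lemma \ref{Lem.sections}, $H^0(W,\cL)\cong T$. Thus $\cL$ is trivial.

Let $L$ be a divisorial ideal of $R'$. The module $M=\Omega^dL$ is MCM, and $\det M|_{U'}\cong L^{\pm1}|_{U'}$. By Proposition \ref{Prop.spread}.3, $M$ is the restriction of an MCM $T$-module $\cM$. This module is locally free on $W$, and $\det\cM|_W$ restricts to $L^{\pm1}|_{U'}$. This proves surjectivity.
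\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.main}, part 4, for $d=2$]
Here $\Cl(R)$ is the set of classes of MCM modules of rank one. The bijection $L\mapsto L'$ of Corollary \ref{Cor.bijection} preserves ranks, because the length of $L/\cq_1L$ is the rank of $L$ times the length of $R/\cq_1R$. So it restricts to a bijection $\Cl(R)\to\Cl(R')$. It remains to check additivity.

Let $L_3=(L_1\otimes L_2)^{**}$, and let $\beta\colon L_1\otimes L_2\to L_3$ be the natural map. It is functorial in $L_1$, and it is an isomorphism when $L_1$ is replaced by a free module. So $\coker\beta$ is killed by $\ca(L_1)\supseteq\cm^c$.

Identify $L_i/\cq_2L_i$ with $L'_i/\cq_2L_i'$. By Proposition \ref{Prop.spread}.1, \eqref{Eq.tensor} and Lemma \ref{Lem.Maranda}.1, there is a map $\beta'\colon L_1'\otimes L_2'\to L_3'$ congruent to $\beta$ modulo $\cq_1$. Its cokernel $Q$ satisfies $\cn^cQ\sseteq\cq_1Q\sseteq\cn^{c+1}Q$. Thus $\cn^cQ=0$. On $U'$ the map $\beta'$ is therefore a surjection of line bundles, and $[L_1']+[L_2']=[L_3']$.
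\end{proof}

This completes the proof of Theorem \ref{Thm.main}.

\section{Applications and examples}\label{Sec.appl}

\subsection{Algebraization}

\begin{proof}[Proof of Theorem \ref{Thm.existence}, part 1]
Let $P^h\subset P$ be the henselization of $\Lambda[x]$ at the maximal ideal lying under $\cn$. By Artin's theorem \cite[Theorem 1.10]{Ar69}, a solution in $P$ of a polynomial system over $P^h$ can be approximated to any order by solutions in $P^h$. Apply this to the equations $\di_i\di_{i+1}=0$. We get a differential $\di'\equiv\di\bmod\cn^{N+\sigma}$ with entries in $P^h$. By Lemma \ref{Lem.differentials}.1, $H_0(F,\di')$ is an $N$-approximation of $R$. The finitely many entries of $\di'$ lie in one \'etale neighbourhood, so this approximation has the required form.
\end{proof}

\subsection{From characteristic $p$ to mixed characteristic}

\begin{proof}[Proof of Theorem \ref{Thm.existence}, part 2]
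Now $\Lambda$ is a Cohen ring and $p\in I$. Let $\cp$ be a minimal prime of $I$. Then $I_\cp=\cp P_\cp$, as $R$ is reduced. Moreover $p\notin\cp^2P_\cp$, as $P_\cp/pP_\cp$ is regular. So over the total ring of fractions of $R$ there is a linear form on $I/I^2$ with value $1$ at $p$. Clearing denominators, we get $\nu\in\Hom_P(I,R)$ such that $\nu(p)$ is a non-zerodivisor.

Lift $\nu\di_1\colon F_1\to R$ to a map $F_1\to F_0$. Since $F$ is acyclic, this map extends to an element $\kappa\in Z$. Choose $\xi\in F_1$ with $\di_1\xi=p$, and an $R$-regular element $y\in\cn$. In the notation of Proposition \ref{Prop.param}, write $y^{b+r}\kappa=\sum w_i\kappa_i$. For $k\ge1$ we have
\[\di(y^kw)=\di+y^{k+b+r}\kappa+y^{2k}\theta_k,\qquad\theta_k\in E^1.\]
For $k\gg0$ the ring $R'=H_0(F,\di(y^kw))$ is an $N$-approximation of $R$. Evaluating the differential on $\xi$ gives, in $R'$,
\[p=-y^k\big(z+y^k\theta_k(\xi)\big),\qquad z=y^{b+r}\kappa(\xi).\]

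The elements $y$ and $z$ are non-zerodivisors on $R$. So the cones of multiplication by $y$ and by $z$ on $(F,\di)$ are acyclic. By \cite{Ei}, a finite acyclic complex of free $P$-modules stays acyclic when its differential is replaced by a sufficiently close one. Hence $y$ and $z+y^k\theta_k(\xi)$ are non-zerodivisors on $R'$ for $k\gg0$. Therefore so is $p$.
\end{proof}

\begin{Corollary}
Every Cohen--Macaulay isolated singularity $R$ of characteristic $p$ has the same triangulated singularity category as infinitely many pairwise non-isomorphic isolated singularities of mixed characteristic. They have the same dimension and Hilbert function as $R$.
\end{Corollary}

\begin{proof}
The ring $R$ is reduced, so Theorems \ref{Thm.existence} and \ref{Thm.main} apply. In the rings just constructed the $\cm'$-adic order of $p$ is finite and at least $k$. So they fall into infinitely many isomorphism classes.
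\end{proof}

\subsection{Hypersurfaces and complete intersections}
For equations, Theorem \ref{Thm.main} takes the usual form of a determinacy statement. No condition on a Jacobian ideal is needed.

\begin{Corollary}\label{Cor.ci}
Let $(Q,\cm_Q)$ be any complete regular local ring. Let $f_1,\dots,f_k$ be a regular sequence such that $R=Q/(f)$ is an isolated singularity. There is an $N$ such that all conclusions of Theorem \ref{Thm.main} hold for $R'=Q/(f_1+g_1,\dots,f_k+g_k)$, whenever $g_i\in\cm_Q^N$.
\end{Corollary}

\begin{proof}
Complete $f$ to a system of parameters $(f,t)$ of $Q$. For $N\gg0$ we have $(f+g,t)=(f,t)$. So $R'$ is Cohen--Macaulay of dimension $d$, and Lemma \ref{Lem.differentials}.3 applies.
\end{proof}

\begin{Example}
Let $\Lambda$ be the ring of Witt vectors of an algebraically closed field. Let $f\in\Lambda[[x,y,z]]$ reduce modulo $p$ to the equation of a rational double point $R$. Take $g\in(x,y,z)^N$ with non-zero image in $R$, and put
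\[R'=\Lambda[[x,y,z]]/(f,\ p-g).\]
Then $R'/pR'=R/gR$ has dimension one, so $R'$ has mixed characteristic. For $N\gg0$ it has the fundamental group, the class group and the singularity category of $R$. Thus the fundamental groups computed by Artin \cite{Ar77}, including the exceptional ones for $p=2,3,5$, are also those of these mixed characteristic double points. These are the primes excluded in the classification of \cite{CMPST}.
\end{Example}

\subsection{Wild quotient singularities}
The next statement does not require the given action to lift to characteristic zero.

\begin{Corollary}
Let $k$ be a field of characteristic $p$. Suppose a finite group $G$ acts on $k[[x,y]]$ by $k$-automorphisms, freely on the punctured spectrum. Then $G$ also acts on a two-dimensional complete regular local ring of mixed characteristic with residue field $k$, freely on the punctured spectrum.
\end{Corollary}

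\begin{proof}
Put $S=k[[x,y]]$ and $R=S^G$. Then $R$ is normal of dimension two, and $S$ defines a $G$-torsor over $U$. Step 4 of the proof of Theorem \ref{Thm.Lefschetz} gives a finite MCM $T$-algebra $C$ with $C/(u)C=S$. By that theorem the action of $G$ extends to $C$ and makes it a $G$-torsor over $W$.

The ring $C$ is regular local, and $u$ is part of a regular system of parameters. The same holds for $u-g$, since $g_i\in\cn^2$. By Theorem \ref{Thm.existence} we can choose the fibre $R_g$ of mixed characteristic. Then $C/(u-g)C$ is the required ring.
\end{proof}

\end{document}
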